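\documentclass[a4paper,11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}{Definition}

\newcommand*{\eps}{\varepsilon}
\newcommand*{\defeq}{\coloneqq}
\newcommand*{\up}[1]{\lceil #1\rceil_{\gamma}}
\DeclareMathOperator{\opt}{opt}

\title{Vectors Suffice: A Short Proof for\\ Generalized Multidimensional Bin Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In generalized multidimensional bin packing, rectangles carrying $d$ weights each must be packed
into as few unit squares as possible, with a unit capacity for each weight in each square.
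Khan, Sharma and Sreenivas obtained the asymptotic approximation ratio $2(1+\ln((d+4)/2))+\eps$,
the ratio $2.919+\eps$ for $d=1$, and better ratios when rotations are allowed.

We give a short proof of all these bounds by proving stronger ones. With or without rotations,
one deterministic algorithm has ratio $9/4+H_d+\eps$, where $H_d=1+1/2+\dots+1/d$,
and ratio $2.75+\eps$ for $d=1$. Its bins are described by linear inequalities, and the few
items that it leaves out are packed greedily. The only packing result that we assume is
Steinberg's area condition.
\end{abstract}

\section{Introduction}

Bin packing has two standard multidimensional versions. In the geometric version, items are
rectangles that may not overlap. In the vector version, items consume several resources, each of
which is limited in every bin. Loading a vehicle involves both kinds of constraint,
since the cargo has weight as well as shape.

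Khan, Sharma and Sreenivas \cite{KSS} studied the combined problem, called $(2,d)$ bin packing (BP).
The input is a set $I$ of $n$ items. Item $i$ has a width $w(i)$, a height $h(i)$ and weights
$v_1(i),\dots,v_d(i)$, all in $[0,1]$, where $d\ge1$ is a constant. A set of items \emph{fits in a bin}
if its rectangles have an axis-parallel placement in $[0,1]^2$ with disjoint interiors and each of its
$d$ total weights is at most 1. We want to partition $I$ into the fewest such sets, and we write
$\opt(I)$ for the minimum. In the version with rotations, items may be turned by $90^\circ$.
An algorithm that always uses at most $\rho\opt(I)+O(1)$ bins has asymptotic approximation ratio
(AAR) at most $\rho$.

\subsection{Our Results}

\begin{theorem}\label{thm:main}
Let $\rho_1\defeq 11/4$, and let $\rho_d\defeq 9/4+H_d$ for $d\ge2$. For every fixed $d$ and $\eps>0$,
$(2,d)$ BP has a deterministic polynomial-time algorithm with AAR at most $\rho_d+\eps$,
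both with and without rotations.
\end{theorem}

This implies every case of the main theorem of \cite{KSS} (see Table~\ref{tab}).

\begin{corollary}[{\cite[Theorem 1]{KSS}}]
For every $\eps>0$, one can achieve in polynomial time the AAR $2(1+\ln\frac{d+4}2)+\eps$ without
rotations and $2(1+\ln\frac{d+3}2)+\eps$ with rotations. For $d=1$, one can achieve
$2(1+\ln\frac{19}{12})+\eps$ and $2(1+\ln\frac32)+\eps$, respectively.
\end{corollary}
\begin{proof}
It suffices to compare $\rho_d$ with the bounds for rotations, which are the smaller ones.
We have $\rho_1<2.81<2(1+\ln\frac32)$ and $\rho_2=3.75<3.83<2(1+\ln\frac52)$.
When $d\ge2$ increases by one, $\rho_d$ grows by $\frac1{d+1}\le\frac2{d+4}\le2\ln\frac{d+4}{d+3}$.
\end{proof}

\begin{table}[ht]
\centering
\caption{AARs for $(2,d)$ BP, to three decimals and without the $\eps$.}\label{tab}
\medskip
\begin{tabular}{|l|c|c|c|c|}
\hline & $d=1$ & $d=2$ & $d=3$ & $d\to\infty$\\
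\hline \cite{KSS}, no rotations & 2.919 & 4.197 & 4.506 & $2\ln d+O(1)$\\
\hline \cite{KSS}, rotations & 2.811 & 3.833 & 4.197 & $2\ln d+O(1)$\\
\hline Theorem~\ref{thm:main}, both versions & 2.750 & 3.750 & 4.083 & $\ln d+O(1)$\\
\hline
\end{tabular}
\end{table}

\subsection{Related Work}

Fernandez de la Vega and Lueker \cite{VL} introduced linear grouping in their asymptotic scheme
for one-dimensional BP. For $d$-dimensional vector BP, Chekuri and Khanna \cite{CK} obtained an
$O(\log d)$ ratio, and Bansal, Caprara and Sviridenko \cite{BCS} obtained $1+\ln d+\eps$ with their
Round-and-Approx (R\&A) framework. Bansal, Eli\'a\v{s} and Khan \cite{BEK} obtained $(d+1)/2+\eps$
using packings that have slack in all dimensions but one. Kulik, Mnich and Shachnai \cite{KMS}
reached $4/3+\eps$ for $d=2$.

For rectangles without weights, Jansen and Pr\"adel \cite{JP} gave the AAR $1.5+\eps$,
and Bansal and Khan \cite{BK} lowered it to $1+\ln1.5+\eps$ using R\&A.

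The closest work is \cite{KSS}, and we know of no other proof of its bounds. That proof adapts the
structure theory of \cite{JP} to weighted items. It classifies items by shape and density, rounds
and slices them, and builds compartments for them. It then extends R\&A to this setting, and solves
the configuration LP with a separate $(2+\eps)$-approximation for the corresponding knapsack
problem \cite{KSSk}. We need none of these steps.

\subsection{Technical Contribution}

We never round a rectangle or record its position. After deleting at most one item, any bin splits
into two sets whose geometric feasibility is certified by one linear inequality each.
Deleting at most $d$ further items creates slack in the weights. Bins of this form can be found by
standard vector packing methods, and they account for the term 2 in our ratio.

The deleted items are cheap. About $d\opt(I)$ items that fit in $\opt(I)$ bins are covered
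greedily by $H_d\opt(I)$ bins. The greedy algorithm examines at most $d$ rectangles at a time,
so it solves its geometric subproblems exactly. This is why our logarithm has coefficient 1.
For $d=1$, we choose the deleted items more carefully, so that they can share bins.

Several ingredients are borrowed. Rounding a vertex of an assignment LP, and covering leftover items
greedily, come from \cite{CK}. Section~\ref{sec:find} adapts the method of \cite{BEK}, which applies
linear grouping to one dimension and rounds the others up. Creating slack by deleting large items
appears in \cite{BEK,KMS}, and our tame sets resemble the easy configurations of \cite{KMS}.
Separating wide from tall items, distributing the other items by area, and dividing the tall items
into a left and a right group are used in \cite{HvS}. Half-filled bins are paired in \cite{JP}.
Our contribution is the decomposition in Section~\ref{sec:struct} and the prices that connect it to
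these tools.

\section{Preliminaries and Notation}

Let $a(i)\defeq w(i)h(i)$. As in \cite{KSS}, we assume that an item of area 0 has both sides 0.
For a function $f$ on items and a set $X$, let $f(X)\defeq\sum_{i\in X}f(i)$.
An item is \emph{wide} if $w(i)>1/2$ and \emph{tall} if $h(i)>1/2$. It is \emph{big} if it is both,
and \emph{neutral} if it is neither. In a packed bin, all wide items cross the line $x=1/2$, so their
total height is at most 1. Likewise, the tall items have total width at most 1.
In particular, a bin has at most one big item.

Fix a constant $\delta\le1/16$ with $1/\delta\in\mathbb N$, and put
\[ K\defeq (d+1)/\delta,\qquad \eta\defeq 1/K,\qquad \gamma\defeq\delta/(2K^2). \]
Note that $1/2$ is a multiple of $\gamma$. Let $\up t$ be $t$ rounded up to a multiple of $\gamma$.
Constants in $O(\cdot)$ may depend on $d$ and $\delta$.

The \emph{size} of an item is $\sigma(i)\defeq a(i)+\sum_{j=1}^d v_j(i)$. The item is \emph{large} if
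$\sigma(i)\ge\delta$, and \emph{small} otherwise. Let $L$ and $S$ be the sets of large and small items.
A bin holds total size at most $d+1$, and hence at most $K$ large items. Therefore,
\begin{equation}\label{eq:lb}
\sigma(I)\le(d+1)\opt(I)\qquad\text{and}\qquad |L|\le K\opt(I).
\end{equation}

\subsection{Linear Sets and Tame Sets}

We use the following consequence of Steinberg's theorem \cite{St}, due to Jansen and Zhang \cite{JZ}
(see also \cite{HvS}).

\begin{lemma}[Proof in Appendix~\ref{sec:omitted}]\label{lem:area}
Rectangles of total area at most $1/2$ can be packed into a unit square in polynomial time if every
tall one is wide or, symmetrically, if every wide one is tall.
\end{lemma}

Define four functions on items, called \emph{rules}: $s_1\defeq w$, $s_2\defeq h$, and
\[
s_3(i)\defeq\begin{cases}\infty& i\text{ is tall, not wide},\\ 2a(i)&\text{otherwise},\end{cases}
\qquad
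s_4(i)\defeq\begin{cases}\infty& i\text{ is wide, not tall},\\ 2a(i)&\text{otherwise}.\end{cases}
\]
If rotations are allowed, each rule takes its minimum over the two orientations of $i$.
Every rule $s$ satisfies $s(i)\ge a(i)$. If $s(A)\le1$, then the rectangles of $A$ can be placed in a
unit square: in a row for $s_1$, in a stack for $s_2$, and by Lemma~\ref{lem:area} for $s_3$ and $s_4$.

\begin{definition}[Linear and tame sets]
A set $A$ of items, together with a rule $s$, is \emph{linear} if $f(A)\le1$ for each of the $d+1$
\emph{coordinates} $f=s,v_1,\dots,v_d$. A coordinate $f$ is \emph{safe} for $A$ if
\begin{equation}\label{eq:safe}
\sum_{i\in A\cap L}\up{f(i)}+(1-\delta)f(A\cap S)\le1 .
\end{equation}
A linear set is \emph{tame} if at most one of its coordinates is unsafe.
\end{definition}

A linear set fits in a bin, and its subsets are linear under the same rule.

\begin{observation}\label{obs:safe}
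If $A$ is linear and $f(A\cap L)\le1-\eta$ for a coordinate $f$, then $f$ is safe for $A$.
\end{observation}
\begin{proof}
Let $t\defeq f(A\cap L)$. The left side of \eqref{eq:safe} is at most
$t+K\gamma+(1-\delta)(1-t)\le 1+K\gamma-\delta\eta\le1$.
\end{proof}

\section{Simple Algorithms for Rejected Items}\label{sec:price}

Our main algorithm will reject some items. We assign prices that pay for packing them afterwards.

For $k\in\{2,4\}$, call $i$ a \emph{$k$-item} if all its weights are at most $1/k$, and
$w(i)\le1/k_1$ and $h(i)\le1/k_2$ for some positive integers with $k_1k_2=k$.
Any $k$ such items with the same pair $(k_1,k_2)$ fit in a bin, arranged in a grid.

\begin{definition}[Price]
A small item has price $p(i)\defeq4\sigma(i)$. The price $p(i)$ of a large item is the minimum of
$1/d$ and the numbers $1/k$ for which it is a $k$-item. If rotations are allowed, we take the
cheaper orientation.
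\end{definition}

Thus, large items cost at most $1/d$, small items cost less than $4\delta\le1/4$, and every $k$-item
costs at most $1/k$.

\begin{lemma}\label{lem:reject}
Any $E\subseteq I$ can be packed in polynomial time into at most $p(E)+(H_d-1)\opt(I)+7$ bins.
\end{lemma}
\begin{proof}
No small item is big, so the small items of $E$ form two lists, one without tall items and one
without wide items. Cut each list into groups of total size between $1/4$ and $1/2$, except that
the last group may be smaller. Each group fits in a bin by Lemma~\ref{lem:area}.
This uses at most $p(E\cap S)+2$ bins.

Pack into grids the large items of price less than $1/d$, using for each a pair $(k_1,k_2)$
that attains its price. There are five possible pairs, so the number of bins is at most the total
price of these items plus 5.

The remaining items have price $1/d$. Run rounds $k=d,d-1,\dots,1$. In round $k$, as long as some $k$
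remaining items fit in a bin, give them a new bin. To test whether $k\le d$ rectangles can be
placed, try all allowed orientations and, for each pair, all four relative positions
(left, right, above, below). Each choice is a system of linear inequalities.

Let $n_k$ items remain at the start of round $k$, and let $n_0\defeq0$. For $k<d$, no $k+1$ of these
items lie in the same bin of an optimal packing of $I$, so $n_k\le k\opt(I)$.
Hence, the number of bins opened in all rounds is
\[ \sum_{k=1}^d\frac{n_k-n_{k-1}}k=\frac{n_d}d+\sum_{k=1}^{d-1}\frac{n_k}{k(k+1)}
\le\frac{n_d}d+(H_d-1)\opt(I). \qedhere\]
\end{proof}

\section{Guess-and-Match Framework}\label{sec:find}

\begin{definition}[Decomposition]
A \emph{decomposition} of a set of items is a partition of it into tame sets $A_1,\dots,A_M$ and
a set $E$ of \emph{rejected} items. Its \emph{cost} is $M+p(E)$.
\end{definition}

We show that an algorithm can do almost as well as any decomposition. This step involves only vectors.

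\begin{lemma}\label{lem:find}
There is a polynomial-time algorithm that partitions $I$ into $M'$ linear sets and a set $E'$
such that, if $I$ has a decomposition of cost $c$, then
\[ M'+p(E')\le c+5(d+1)\delta\,(c+\opt(I))+O(1). \]
\end{lemma}
\begin{proof}
Let $\kappa\defeq4(d+1)(1/\gamma+1)^d$ and $q\defeq\lfloor\delta|L|/(K\kappa)\rfloor+1$.
Sort the $(d+4)|L|$ values $s_r(i)$ and $v_j(i)$ of all large items $i$ into one list, with
repetitions. Let $Q\subseteq[0,1]$ consist of the multiples of $\gamma$ and every $q$th entry of this
list, omitting values above 1. Then $|Q|=O(1)$.

A \emph{slot} is a vector in $Q^{d+1}$. A \emph{pattern} consists of a rule $s$ and a multiset of at
most $K$ slots whose sum is at most 1 in every coordinate. A slot $t$ of this pattern \emph{accepts}
item $i$ if $(s(i),v_1(i),\dots,v_d(i))\le t$. There are $O(1)$ patterns.

\medskip\noindent\textbf{Algorithm.}
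For each of the $n^{O(1)}$ multisets of at most $n$ patterns, open one bin per pattern, say $M'$ bins
in all, and do the following.
\begin{enumerate}
\item Match large items to accepting slots, maximizing the total price of the matched items.
Reject the other large items.
\item Let $u_{b,f}$ be 1 minus the sum of the slots of bin $b$ in coordinate $f$.
Find an optimal vertex of the LP that minimizes $\sum_{i\in S}p(i)z_i$ subject to $x,z\ge0$ and
\[ z_i+\sum_b x_{i,b}=1\quad(i\in S),\qquad
\sum_{i\in S}f(i)x_{i,b}\le u_{b,f}\quad(f\text{ a coordinate of bin }b). \]
Here $x_{i,b}$ is omitted if the rule of $b$ is infinite on $i$. Put $i$ in bin $b$ if $x_{i,b}=1$,
and reject the other small items.
\end{enumerate}
The LP is always feasible, and every bin receives a linear set. Return the outcome that minimizes
$M'+p(E')$, where $E'$ is the set of rejected items.

\medskip\noindent\textbf{A good guess.}
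Let $A_1,\dots,A_M,E$ be a decomposition of cost $c$. We may assume that no $A_b$ is empty,
so $M\le n$. For each $A_b$, designate one coordinate as \emph{exact}, so that the other $d$ are safe.
Create a slot from each large item of $A_b$ by rounding its exact coordinate \emph{down} to $Q$
and its other coordinates \emph{up} to multiples of $\gamma$. These slots leave capacities
\begin{equation}\label{eq:room}
u_{b,f}\ge(1-\delta)f(A_b\cap S)\ge0,
\end{equation}
by linearity in the exact coordinate and by \eqref{eq:safe} in the others.
So they form a pattern. We analyze the iteration that uses these $M$ patterns.

\medskip\noindent\textbf{Large items.}
Classify the items of $L\setminus E$ by their rule, by which coordinate is exact, and by their $d$
rounded-up values. There are at most $\kappa$ classes. List a class as $i_1,i_2,\dots$ in
non-increasing order of its exact coordinate $f$. The interval $[f(i_{k+q}),f(i_k)]$ contains at least
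$q+1$ consecutive entries of the sorted list, so it meets $Q$. Therefore, the slot created from $i_k$
accepts $i_{k+q}$. This matches all but $q$ items of each class. Prices are at most 1, so
by \eqref{eq:lb},
\[ p(E'\cap L)\le p(E\cap L)+q\kappa\le p(E\cap L)+\delta\opt(I)+\kappa. \]

\noindent\textbf{Small items.}
Set $x_{i,b}=1-\delta$ and $z_i=\delta$ for $i\in A_b\cap S$, set $z_i=1$ for $i\in E\cap S$, and set
all other variables to 0. This is feasible by \eqref{eq:room}, and its value is at most
$p(E\cap S)+4\delta\sigma(I)$. A vertex has at most as many positive variables as there are
constraints, namely $|S|+(d+1)M$. Each item has at least one positive variable, so at most $(d+1)M$
items have fractional variables. Each of these costs less than $4\delta$. By \eqref{eq:lb},
\[ p(E'\cap S)\le p(E\cap S)+4(d+1)\delta\,(\opt(I)+M). \]
Adding the two estimates and using $M\le c$ proves the lemma.
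\end{proof}

\section{Improved Approximation Ratios}\label{sec:struct}

It remains to turn an optimal packing into a cheap decomposition. For this we may ignore rotations.
Indeed, fix each item's orientation as in the optimal packing. Allowing rotations again can only lower
rules and prices, so tame sets stay tame and the cost does not rise.

\subsection{Splitting a Bin}

\begin{lemma}\label{lem:split}
Let $B$ fit in a bin, and let $T$ be the set of its items that are tall but not wide. After deleting
at most one neutral item $x$, we can partition $B$ into linear sets $A_1\supseteq T$ and $A_2$, where
$A_2$ contains all wide items. Moreover, given a neutral item $y\in B$, we can ensure that
either $y\in A_1$, or $x=y$ and $A_1=T$.
\end{lemma}
\begin{proof}
Start with $A_1=T$. Go through the neutral items, beginning with $y$, and add them to $A_1$.
Stop at the first item $x$ with $a(A_1\cup\{x\})>1/2$, and delete it. Let $A_2$ consist of all other items.

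If $A_1=T$, then $s_1(A_1)\le1$. Otherwise $A_1$ has area at most $1/2$ and no wide item, so
$s_4(A_1)\le1$. If no item was deleted, then $A_2$ is the set of wide items, so $s_2(A_2)\le1$.
Otherwise $a(A_2)<1/2$ and $A_2$ avoids $T$, so $s_3(A_2)\le1$. The weight constraints are inherited
from $B$.
\end{proof}

\begin{lemma}\label{lem:general}
For every $d$, the set $I$ has a decomposition of cost at most $\frac{13}4\opt(I)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:split} to a bin of an optimal packing, and let $X\defeq(A_1\cup A_2)\cap L$.
For each $j$ with $v_j(X)>1-\eta$, reject an item of $X$ that maximizes $v_j$.
Since $|X|\le K=1/\eta$, the rest of $X$ has weight at most $1-\eta$ in every dimension.
By Observation~\ref{obs:safe}, what remains of $A_1$ and $A_2$ is tame.
We rejected at most $d$ items, each of price at most $1/d$.

Reject $x$ too, if it exists. If all its weights are at most $1/4$, it is a 4-item and costs at most
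$1/4$. Otherwise $v_j(x)>1/4$ for some $j$. Then $x$ is large and costs at most $1/d$, and no item was
rejected on account of this $j$. In both cases, the bin costs at most $2+1+1/4$.
\end{proof}

\subsection{The Case of One Weight}

In this subsection, $d=1$ and $v\defeq v_1$, so $\eta=\delta/2$. Call an item \emph{heavy} if
$v(i)>1/2$, and \emph{bulky} if it is big or heavy. An item that is not bulky is a 2-item.

\begin{lemma}\label{lem:repair}
Let $A$ be linear but not tame. Then:
\begin{enumerate}[(i),noitemsep]
\item $v(A)>1-\eta$ and $p(A\cap S)\le1/4$;
\item removing any one large item makes $A$ tame;
\item if $A$ has at most one bulky item, it has a decomposition of cost at most $3/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both coordinates $s$ and $v$ are unsafe, so $s(A\cap L)$ and $v(A\cap L)$ exceed $1-\eta$.
Since $\sigma\le s+v$, we get $\sigma(A\cap S)<2\eta=\delta$, which proves (i).
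A large item $i$ has $s(i)+v(i)\ge2\eta$. Removing it lowers some coordinate by at least $\eta$,
so (ii) follows from Observation~\ref{obs:safe}.

For (iii), if $A$ has a large item that is not bulky, reject it at price at most $1/2$ and use (ii).
Otherwise $A$ has only one large item, and rejecting all of $A$ costs at most $1+1/4$.
\end{proof}

\begin{lemma}\label{lem:one}
For $d=1$, the set $I$ has a decomposition of cost at most $\frac{11}4\opt(I)+4$.
\end{lemma}
\begin{proof}
Consider a bin $B$ of an optimal packing. It has at most one heavy item, which we call $y$.
Exchanging the two axes permutes the rules and preserves prices. By doing so if necessary, we may
assume the following.
\begin{itemize}[noitemsep]
\item If $y$ is not big, then it is not wide.
\item If $y$ is neutral, then no item of $T$ has the center of the bin in its interior.
(At most one item contains the center. If it lies in $T$, the exchange makes it wide.)
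\end{itemize}
Apply Lemma~\ref{lem:split}, with $y$ as the given item if it is neutral.

\medskip\noindent\textbf{Case 1: $x$ does not exist or is not heavy.}
A big item lies in $A_2$, and a heavy item that is not big lies in $A_1$. So each of the two sets has
at most one bulky item. Reject $x$ if it exists. If both sets are tame, $B$ costs at most $2+1/2$.
Otherwise one of them has weight more than $1-\eta$. Then the other set and $x$ have weight less than
$\eta$, so that set is tame and $x$ is a 4-item. By Lemma~\ref{lem:repair}(iii), $B$ costs at most
$3/2+1+1/4=11/4$.

\medskip\noindent\textbf{Case 2: $x$ is heavy.}
Then $A_1=T$, and $A_2$ is tame because $v(A_2)<1/2$. Each item of $T$ crosses the horizontal midline
and avoids the center, so it lies in the left or the right half of the bin. Hence, $T$ splits into
sets $T'$ and $T''$ of total width at most $1/2$ each, named so that $v(T')\le v(T'')<1/2$.
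The set $C\defeq T'\cup\{x\}$ is linear under $s_1$. We set $T''$ aside and decompose $A_2\cup C$.
\begin{enumerate}[(a)]
\item If $C$ is tame, this costs 2.
\item If $C$ is not tame, then $v(C)>1-\eta$, so $v(T')\le v(T'')<\eta$. If $T'$ has at least two
large items, reject the narrowest of them, which is a 4-item, and use Lemma~\ref{lem:repair}(ii).
Otherwise reject $C\cap S$, which costs at most $1/4$ by Lemma~\ref{lem:repair}(i).
At most two items remain, each with $\up{w(i)}\le1/2$, so $s_1$ is safe for them.
Either way $C$ becomes tame, and $A_2\cup C$ costs at most $9/4$.
\end{enumerate}

Finally, pair up the sets $T''$ among bins that agree in their subcase and in whether the axes were
exchanged. The union of a pair is linear, as a single row or stack, and it has no bulky item.
In subcase (a), it costs at most $3/2$ by Lemma~\ref{lem:repair}(iii). In subcase (b), its weight is
less than $2\eta\le1-\eta$, so it is tame and costs 1. The two original bins therefore cost at most
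$2\cdot2+3/2$ or $2\cdot\frac94+1$, and both numbers equal $2\cdot\frac{11}4$.
At most four sets $T''$ stay unpaired. Each has weight less than $1/2$, so it is tame.
\end{proof}

\subsection{The Algorithm and its AAR}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\delta\le\eps/(25(d+1))$. Run the algorithm of Lemma~\ref{lem:find}, give each linear set a bin,
and pack the rejected items by Lemma~\ref{lem:reject}.

Let $c_1\defeq11/4$, and let $c_d\defeq13/4$ for $d\ge2$. By Lemmas~\ref{lem:general} and~\ref{lem:one},
$I$ has a decomposition of cost at most $c_d\opt(I)+4$. So the number of bins used is at most
\[ \bigl(c_d+5(d+1)\delta(c_d+1)+H_d-1\bigr)\opt(I)+O(1)\le(\rho_d+\eps)\opt(I)+O(1). \qedhere\]
\end{proof}

\appendix
\section{Omitted Proof}\label{sec:omitted}

Lemma~\ref{lem:area} is known \cite{JZ}. For completeness, we derive it from the following theorem,
using an arrangement modeled on one step of Steinberg's algorithm. Let $t_+\defeq\max(t,0)$.

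\begin{theorem}[Steinberg \cite{St}]\label{thm:steinberg}
Let $R$ be a set of rectangles with largest width $w_{\max}\le X$ and largest height $h_{\max}\le Y$.
If $2a(R)\le XY-(2w_{\max}-X)_+(2h_{\max}-Y)_+$, then $R$ can be packed into an $X\times Y$ box
in polynomial time.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:area}]
Suppose that every tall rectangle is wide. Let $W$ be the wide rectangles and $N$ the others, which
are neutral. Put $Y\defeq1-h(W)$. Wide rectangles have width more than $1/2$, so $Y>0$ and
$a(N)\le Y/2$. Let $N'\defeq\{i\in N:h(i)>Y\}$ and $Z\defeq w(N')$. Then $a(N')\ge ZY$, so $Z\le1/2$.

Stack $W$ from the bottom left corner upwards, widest first. Place $N'$ along the top edge from the
right corner leftwards, tallest first. Suppose that a point $(x,y)$ is interior to rectangles of both
groups. Then $x,y>1/2$, the set $W$ covers $[0,x]\times[0,y]$, and $N'$ covers $[x,1]\times[y,1]$.
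The total area is then at least $xy+(1-x)(1-y)>1/2$, a contradiction.

The top left box of width $X\defeq1-Z\ge1/2$ and height $Y$ is empty. The set $R\defeq N\setminus N'$
has $w_{\max}\le1/2$, $h_{\max}\le Y$ and $2a(R)\le Y-2ZY=XY-ZY$. Since $(2w_{\max}-X)_+\le Z$ and
$(2h_{\max}-Y)_+\le Y$, Theorem~\ref{thm:steinberg} packs $R$ into this box.
\end{proof}

\end{document}
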